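\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Hilbert property and automorphisms]{The Hilbert property for K3 surfaces with an automorphism of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining estimates for volumes of divisors with the $p$-adic theorem of Bell, Ghioca and Tucker on orbits of \'etale maps, we prove a Bertini theorem for the iterates of a curve under an automorphism. We deduce the potential Hilbert property, predicted by Corvaja and Zannier, for every K3 surface with an automorphism of positive entropy and for a class of hyperk\"ahler fourfolds.
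\end{abstract}

\maketitle

\section{Introduction}

In \cite{CZ}, Corvaja and Zannier propose that Hilbert's irreducibility theorem should extend, at least after enlarging the number field, to every simply connected smooth projective variety whose rational points are Zariski dense. Recall that a variety $X$ over a number field $K$ has the \emph{Hilbert property} if $X(K)$ is not thin \cite[Chapter~3]{Serre}. This means that $X(K)\setminus\bigcup_j\pi_j(Y_j(K))$ is Zariski dense for any finite collection of dominant, generically finite morphisms $\pi_j:Y_j\to X$ of degree at least $2$, with $Y_j$ integral. If this holds over some finite extension of $K$, then $X$ has the \emph{potential} Hilbert property. The conjecture is open already for K3 surfaces. By Bogomolov and Tschinkel \cite{BT}, rational points on a K3 surface are potentially dense if it has a genus one fibration or infinitely many automorphisms. The potential Hilbert property is known when there are two genus one fibrations (see \cite{CZ, Demeio, GM1, GM2}).

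Here we treat varieties that need not have any fibration in curves of genus one, and we obtain the following theorems.

\begin{theorem}
\label{K3}
Let $X$ be a K3 surface over a number field $K$. If $X_{\overline K}$ has an automorphism of positive entropy, then $X$ has the potential Hilbert property. In particular, this holds if $X_{\overline K}$ has infinitely many automorphisms and no genus one fibration.
\end{theorem}

\begin{theorem}
\label{Fano}
There is a dense Zariski open set $\mathcal U$ of smooth cubic fourfolds with the following property. Let $X$ be the variety of lines on a cubic in $\mathcal U$ defined over a number field $K$. If $X_{\overline K}$ has Picard number $2$ and infinitely many automorphisms, then $X$ has the potential Hilbert property.
\end{theorem}

Both come from a criterion valid in every dimension. For an automorphism $f$ of a smooth complex projective variety $X$ of dimension at least $2$, consider these two conditions.
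\begin{itemize}
\item[(P)] No iterate of $f$ preserves a nontrivial rational fibration. That is, no subfield of $\C(X)$ whose transcendence degree over $\C$ is strictly between $0$ and $\dim X$ is stable under an iterate of $f$.
\item[(S)] Every finite cover of $X$ that is branched only along $f$-periodic prime divisors has degree $1$.
\end{itemize}
Throughout, a finite cover is a finite surjective morphism from a normal irreducible variety.

\begin{theorem}
\label{criterion}
Let $X$ be a smooth, geometrically irreducible projective variety of dimension at least $2$ over a number field $K\subset\C$. Let $f$ be a $K$-automorphism of $X$ satisfying {\rm (P)} and {\rm (S)}. Let $\phi:\bP^r\dashrightarrow X$ be a rational map over $K$ such that the images of the maps $f^n\circ\phi$, for $n\ge0$, have Zariski dense union, and such that the degrees of these maps on a general line are unbounded. Then $X$ has the Hilbert property over $K$.
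\end{theorem}

Corvaja and Zannier \cite{CZ} proved the Hilbert property for the Fermat quartic by playing two elliptic fibrations against each other. Demeio \cite{Demeio} turned this into a general method, and Gvirtz-Chen and Mezzedimi \cite{GM1, GM2} extended it to all K3 surfaces with two genus one fibrations. That method gives nothing for a surface without such fibrations, for instance Wehler's surfaces of Picard number $2$ in $\bP^2\times\bP^2$ \cite{Wehler}. As far as we know, the surfaces without genus one fibrations in Theorem~\ref{K3} are new cases of the conjecture. We deduce Theorem~\ref{K3} from Theorem~\ref{criterion} when the Picard number is at most $9$; the other surfaces are covered by \cite{GM2}. Among the K3 surfaces of \cite{BT}, only those with exactly one genus one fibration now remain, and we do not settle that case. For varieties of lines on cubic fourfolds, Amerik and Voisin \cite{AV} proved potential density in many cases. Their points are produced by a rational self-map of degree $16$, and so they form a thin set.

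The main step is Theorem~\ref{curve}, which says that a finite cover of $X$ stays irreducible over almost every iterate of a curve. Results of this kind for algebraic groups are due to Zannier \cite{Zannier} and to Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}. Cahn, Jones and Spear \cite{CJS} asked in general which points of an orbit lift to a cover. We show that the iterates of the curve meet the branch divisor almost always transversally, and that these intersections are spread evenly over the sheets of the cover. On surfaces, related transversality statements come from laminar currents \cite{BLS, Cantat} or from the Betti foliation \cite{UU}. Our argument is algebraic, and it compares many iterates at once.

Section~\ref{section tools} collects the facts we need on orbits and on volumes of divisors. Section~\ref{section curve} proves Theorem~\ref{curve}. In Section~\ref{section proofs} we deduce Theorem~\ref{criterion}, and then Theorems~\ref{K3} and~\ref{Fano}.

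\section{Auxiliary results}
\label{section tools}

In this section and the next, varieties are irreducible and defined over $\C$. We fix a smooth projective curve $C$ and put $\F=\C(C)$. If $V$ is projective, a point $y\in V(\overline\F)$ is given by a morphism $y:C'\to V$, where $C'$ is a finite cover of $C$. For a $\Q$-Cartier divisor $D$ we put
$$h_D(y)=\deg(y^*D)/\deg(C'/C).$$
This is nonnegative if $D$ is effective and its support does not contain $y(C')$.

The first lemma rests on the $p$-adic analytic interpolation of orbits. By \cite[Theorem~1.3]{BGT}, if $g$ is an \'etale endomorphism of a quasiprojective variety in characteristic $0$, then the set of $n\ge0$ for which $g^n(y)$ lies in a given closed subset is a finite union of arithmetic progressions and single integers.

\begin{lemma}
\label{generic}
Let $g$ be an automorphism of a projective variety $V$, let $\beta:C\to V$ be a morphism, and put $\beta_n=g^n\circ\beta$. If $\bigcup_{n\ge0}\beta_n(C)$ is Zariski dense, then a proper closed subset of $V$ contains $\beta_n(C)$ for only finitely many $n\ge0$.
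\end{lemma}

\begin{proof}
Apply the theorem just quoted to $\beta\in V(\overline\F)$. If a closed set contains $\beta_n(C)$ for infinitely many $n$, then it does so along an infinite progression. Finitely many of its translates under powers of $g$ then contain all the curves, so the set is $V$.
\end{proof}

We write $D\le D'$ if $D'-D$ is pseudoeffective. Let $V$ be projective of dimension $m$. Siu's inequality \cite[Section~2.2]{Laz} states that $\vol(P-Q)\ge P^m-mP^{m-1}Q$ for nef $\Q$-divisors $P$ and $Q$. When $P$ is also big, it follows that
\begin{equation}
\label{Siu}
Q\le m\,\frac{P^{m-1}Q}{P^m}\,P.
\end{equation}
We also use Fujita's theorem \cite[Theorem~11.4.4]{Laz}: if $D$ is big, then on suitable projective birational models of $V$ there are ample $\Q$-divisors $A\le D$ with $A^m$ arbitrarily close to $\vol(D)$. The next estimate is a form of the one behind the differentiability of the volume \cite{BFJ}.

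\begin{lemma}
\label{Taylor}
Let $A,P,Q$ be nef $\Q$-divisors on $V$ with $A^{m-1}P=A^{m-1}Q$. If $P\le cA$ and $Q\le cA$ for some $0<c\le1$, then
$$\vol(A+P-Q)\ge(1-m2^mc^2)A^m.$$
\end{lemma}

\begin{proof}
By Siu's inequality the volume is at least $(A+P)^m-m(A+P)^{m-1}Q$, and this is at least
$$A^m-m\sum_{j=1}^{m-1}\binom{m-1}{j}A^{m-1-j}P^jQ.$$
Each intersection number in the sum is at most $c^2A^m$.
\end{proof}

For the rest of this section, $V$, $g$ and $\beta$ are as in Lemma~\ref{generic}, with $V$ normal of dimension $m\ge2$ and with dense union of the curves $\beta_n(C)$. We fix an ample divisor $L$ and assume that
\begin{equation}
\label{growth}
h_L(\beta_n)=O(w_n),\qquad\text{where } w_n=n^s\lambda^n\to\infty,\quad s\ge0,\quad\lambda\ge1.
\end{equation}
A sequence $e_n\ge0$, defined for large $n$, is \emph{negligible} if the Ces\`aro means of $e_n/w_n$ tend to $0$. Sums, shifts and constant multiples of negligible sequences are negligible.

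Given positive integers $a,k$ and a number $0<\varepsilon<1$, put
\begin{equation}
\label{window}
d_i=\lceil\lambda^{ai}\rceil,\qquad L_i=\frac{(g^{ai})^*L}{d_i},\qquad A=\frac1k\sum_{i=1}^kL_i,
\end{equation}
and let $I$ be the set of $i\in\{1,\dots,k\}$ with $A^{m-1}L_i\le A^m/\varepsilon$. The numbers $A^{m-1}L_i$ are positive with mean $A^m$. Hence, using \eqref{Siu},
\begin{equation}
\label{domination}
\#I\ge(1-\varepsilon)k\qquad\text{and}\qquad L_i\le(m/\varepsilon)A\quad\text{for }i\in I.
\end{equation}

\begin{lemma}
\label{average}
Let $0\le e_n=O(w_n)$ and fix $a\ge1$. Suppose that for each $\varepsilon$ there is a constant $c(\varepsilon)$ such that, for every perfect square $k$ and all large $n$,
$$\sum_{i\in I}\frac{e_{n+ai}}{d_i}\le c(\varepsilon)\sqrt k\;h_A(\beta_n)+\nu_n,$$
where $\nu_n$ is negligible and may depend on $\varepsilon$ and $k$. Then $e_n$ is negligible.
\end{lemma}

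\begin{proof}
Put $u_n=e_n/w_n$. There is a constant $M$, independent of $k$ and $\varepsilon$, such that $u_n\le M$ and $h_A(\beta_n)\le Mw_n$ once $n$ is large in terms of $k$. Since $w_{n+ai}/d_i\ge w_n/2$, we get
$$\sum_{i=1}^ku_{n+ai}\le 2c(\varepsilon)M\sqrt k+\varepsilon kM+2\nu_n/w_n.$$
So the upper limit of the Ces\`aro means of $u_n$ is at most $2c(\varepsilon)M/\sqrt k+\varepsilon M$. Let $k\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

For a closed subscheme $S\subsetneq V$ and $z\in C$, let $\ord_z(\beta_n,S)$ be the length of $\beta_n^{-1}(S)$ at $z$. Put $N_n(S)=\sum_z\ord_z(\beta_n,S)$. Since $S$ lies in an ample divisor, Lemma~\ref{generic} gives $N_n(S)=O(w_n)$. The proof of the next lemma uses an auxiliary section, in the manner of the bounds for greatest common divisors in \cite{GP}.

\begin{lemma}
\label{codim}
If $S$ has codimension at least $2$, then $N_n(S)$ is negligible.
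\end{lemma}

\begin{proof}
We use induction on $\dim S$, starting from the empty set. The ideal of $S$ contains a product of powers of the ideals of its components, so we may assume that $S$ is integral. If $S$ is periodic, then $N_n(S)$ is bounded and we are done. Otherwise the varieties $S_i=g^{-i}(S)$ are distinct, and $N_n(S_i\cap S_j)$ is negligible for $i\ne j$ by induction.

After replacing $L$ by a multiple, we can choose two sections of $L$ vanishing on $S$ whose common zero scheme has codimension $2$. Use \eqref{window} with $a=1$. Blow up the preimage of this zero scheme under $g^i$, and let $E_i$ be the exceptional divisor. Then $L_i-E_i/d_i$ is nef and $A^{m-1}E_i=0$.

Let $t=c/\sqrt k$, where $c>0$ is rational and small in terms of $m$ and $\varepsilon$. By \eqref{domination} and Lemma~\ref{Taylor}, applied with $P=t(L_i-E_i/d_i)$ and $Q=tL_i$, we have
$$\vol(A-tE_i/d_i)\ge\Big(1-\frac1{2k}\Big)A^m\qquad\text{for }i\in I.$$
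As $V$ is normal, the sections of $q(A-tE_i/d_i)$ form a subspace of $H^0(V,qA)$. For $q$ large and divisible, the codimensions of these subspaces add up to less than $h^0(V,qA)$. So some nonzero section lies in all of them.

By Lemma~\ref{generic}, this section does not vanish identically on $\beta_n(C)$ for large $n$. Its order at $z\in C$ is at least $qt\max_{i\in I}\ord_z(\beta_n,S_i)/d_i$. Nonnegative numbers $b_i$ satisfy $\sum b_i\le\max b_i+\sum_{i<j}\min(b_i,b_j)$. Summing over $z$ therefore gives
$$\sum_{i\in I}\frac{N_{n+i}(S)}{d_i}\le\frac1t\,h_A(\beta_n)+\sum_{1\le i<j\le k}N_n(S_i\cap S_j),$$
and Lemma~\ref{average} applies.
\end{proof}

\section{The case of a single curve}
\label{section curve}

We now prove the geometric statement on which Theorem~\ref{criterion} depends.

\begin{theorem}
\label{curve}
Let $f$ be an automorphism of a smooth complex projective variety $X$ of dimension $m\ge2$, satisfying {\rm (P)} and {\rm (S)}. Let $\gamma:C\to X$ be a morphism and put $\gamma_n=f^n\circ\gamma$. Assume that $\bigcup_{n\ge0}\gamma_n(C)$ is Zariski dense, and that $h_L(\gamma_n)$ is unbounded for an ample divisor $L$. Let $\pi:Y\to X$ be a finite cover. Then, for all $n$ outside a set of natural density $0$, the fibre of $\pi$ over $\gamma_n\in X(\F)$ is the spectrum of a field of degree $\deg\pi$ over $\F$.
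\end{theorem}

\begin{proof}
Passing to the Galois closure, we may assume that $\pi$ is Galois, with group $G$. Choose a closed set $T\subset X$ of codimension at least $2$ outside which the branch divisor is smooth. Over $X\setminus T$ the variety $Y$ is smooth, and $\pi$ has the local form $(y_1,\dots,y_m)\mapsto(y_1^e,y_2,\dots,y_m)$. Let $\widetilde Y\to Y$ be a projective $G$-equivariant resolution that is an isomorphism over $X\setminus T$, and let $\tilde\pi:\widetilde Y\to X$ be the induced map.

For a prime divisor $R$ of $Y$, let $G_R$ be its inertia group. The groups $G_R$ for which $\pi(R)$ is not periodic generate a normal subgroup of $G$, and the quotient of $Y$ by it is branched only along periodic divisors. By (S),
\begin{equation}
\label{inertia}
G=\langle\, G_R:\ \pi(R)\text{ is not periodic}\,\rangle.
\end{equation}
Condition (S) also implies that $X$ has no nontrivial \'etale cover, so $\Pic(X)$ is finitely generated. We divide the argument into five steps.

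\smallskip
\textbf{Step (i).} We begin with two reductions. The class of $\gamma_n$ in $N_1(X)_{\mathbb R}$ is $f_*^n[\gamma]$. The Jordan form of $f_*$ gives
$$[\gamma_n]=w_n\Big(\sum_j\zeta_j^nv_j+o(1)\Big),\qquad w_n=n^s\lambda^n,$$
where $|\zeta_j|=1$ and the $v_j$ are linearly independent eigenvectors with eigenvalues $\lambda\zeta_j$. Hence $h_L(\gamma_n)\asymp w_n$, and $w_n\to\infty$. So Section~\ref{section tools} applies to $(X,f,\gamma)$. Also, each pair $(f^a,\gamma_j)$ satisfies the hypotheses of the theorem, and it suffices to treat these pairs for one $a$ and all $0\le j<a$.

First, we may thus assume that the $\zeta_j$ generate a torsion-free group. The closure $\T$ of the group generated by $\zeta=(\zeta_j)_j$ is then a connected compact torus, possibly a point.

Second, let $\bP(TX)$ be the bundle of tangent lines, let $g$ be its automorphism induced by $df$, and let $\beta_n=g^n\circ\beta_0$ be the tangent lift of $\gamma_n$. The map $g$ permutes the components of the closure of $\bigcup_{n\ge0}\beta_n(C)$. Passing to an iterate that fixes them, we may assume that this closure is irreducible. Let $W$ be its normalization. Both $g$ and the $\beta_n$ lift to $W$, and the projection $p:W\to X$ is surjective. The tautological bundle $\mathcal O(1)$ is $g$-invariant and $p$-ample, so \eqref{growth} holds on $W$ with the same $w_n$. Thus Section~\ref{section tools} also applies to $(W,g,\beta_0)$.

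The algebraic closure of $\C(X)$ in $\C(W)$ is stable under $g$, so its branch divisor is $f$-invariant. By (S) this field is $\C(X)$. Hence $p$ is flat with geometrically integral fibres over some dense open set $X^\circ\subset X$.

In Steps (ii) and (iii), $B$ is a prime divisor of $X$ that is not periodic, and $B_i=f^{-i}(B)$ for $i\in\mathbb Z$.

\smallskip
\textbf{Step (ii).} We show that for every negligible sequence $\nu_n$,
\begin{equation}
\label{positive}
h_B(\gamma_n)>\nu_n\quad\text{for all $n$ outside a set of density $0$.}
\end{equation}

Consider the rational functions whose divisors are supported on $\bigcup B_i$. Since $\Pic(X)$ is finitely generated, some of them are nonconstant. They generate an $f$-stable field, which has transcendence degree $m$ by (P). Therefore some finite sum $D$ of the $B_i$ is big, and Lemma~\ref{generic} gives $h_D(\gamma_n)\gg w_n$. As $h_{B_i}(\gamma_n)=h_B(\gamma_{n+i})$, the ratio $h_B(\gamma_n)/w_n$ does not tend to $0$.

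By Step (i), this ratio equals $\psi(\zeta^n)+o(1)$ for a real analytic function $\psi$ on $\T$. So $\psi\ne0$, and its zero set has measure $0$. The points $\zeta^n$ are equidistributed in $\T$. Hence the upper density of $\{n:h_B(\gamma_n)\le\eta w_n\}$ tends to $0$ with $\eta$. For each $\eta>0$, the set $\{n:\nu_n>\eta w_n\}$ has density $0$. This proves \eqref{positive}.

\smallskip
\textbf{Step (iii).} We show that tangencies with $B$ are rare, namely that
\begin{equation}
\label{tangency}
\tau_n(B):=\sum_{z\in C}\max\{0,\ \ord_z(\gamma_n,B)-1\}\quad\text{is negligible.}
\end{equation}

Let $b$ be a local equation of $B$, and let $v$ be a local generator of the tautological subbundle of $p^*TX$. The equations $b=db(v)=0$ define a closed subscheme $\Sigma(B)\subset W$, and $g^{-i}(\Sigma(B))=\Sigma(B_i)$. Let $r_z$ be the order of vanishing of $d\gamma_n$ at $z$. It does not depend on $n$, and it is zero for all but finitely many $z$. Differentiating $b\circ\gamma_n$ gives
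$$\ord_z(\beta_n,\Sigma(B))\ge\ord_z(\gamma_n,B)-1-r_z.$$
Thus $\tau_n(B)\le N_n(\Sigma(B))+O(1)$.

Suppose first that $\Sigma(B)$ contains no prime divisor of $W$ dominating $B$. Then each of its components either has codimension at least $2$ in $W$, or lies over a subset of codimension at least $2$ in $X$. Lemma~\ref{codim}, applied on $W$ and on $X$, proves \eqref{tangency}.

Suppose now that $\Sigma(B)$, and hence each $\Sigma(B_i)$, contains such a divisor. We follow the argument of Darboux and Jouanolou \cite{Jou}. Since $p$ is generically smooth, there is a rational vector field $\xi$ on $W$ such that $dp(\xi)$ generically spans the tautological line. Let $\Delta$ be the polar divisor of $\xi$, plus the sum of the prime divisors of $W$ lying over $X\setminus X^\circ$.

For all but finitely many $i$, the restriction of $p^*B_i$ over $X^\circ$ is a reduced prime divisor, and $\xi$ is regular at its generic point. We use only these $i$. This prime divisor must lie in $\Sigma(B_i)$, so $\xi(b_i)$ vanishes on it, where $b_i$ is a local equation of $B_i$. Consequently, if $u\in\C(X)^*$ has divisor supported on these $B_i$, then
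$$\xi(u)/u\in H^0(W,\mathcal O_W(\Delta)).$$

This space has finite dimension, whereas the divisors of such functions $u$ form a group of infinite rank. So there are functions $u_j$ with linearly independent divisors, and constants $c_j\in\C$ not all zero, with $\sum c_j\xi(u_j)/u_j=0$. By Lemma~\ref{generic}, the form $\sum c_j\,du_j/u_j$ pulls back to zero under $\gamma_n$ for large $n$. Write $\sum c_j\dv(u_j)=\sum a_iB_i$ and choose $l$ with $a_l\ne0$. Taking residues, we find
$$\sum_ia_i\ord_z(\gamma_n,B_i)=0\qquad\text{for every }z\in C.$$
So $\ord_z(\gamma_n,B_l)$ is at most a constant times the largest of the other orders in this sum. It follows that
$$h_{B_l}(\gamma_n)\ll\sum_{i\ne l,\ a_i\ne0}N_n(B_l\cap B_i).$$
By Lemma~\ref{codim}, $h_B(\gamma_n)$ is negligible. This contradicts \eqref{positive}, so the second case does not occur.

\smallskip
\textbf{Step (iv).} We show that for every divisor $D$ on $\widetilde Y$ and every $\sigma\in G$,
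\begin{equation}
\label{sheets}
\max_y|h_{\sigma^*D}(y)-h_D(y)|\quad\text{is negligible,}
\end{equation}
where $y$ runs over the points of $\widetilde Y(\overline\F)$ above $\gamma_n$.

By linearity we may take $D$ ample. Using both $\sigma$ and $\sigma^{-1}$, it suffices to treat $e_n=\max_yh_{\sigma^*D-D}(y)$. For large $n$ the points $y$ form a single $G$-orbit, on which these heights add up to $0$. Hence $e_n\ge0$. Choose $c_1$ such that $c_1\tilde\pi^*L-D$ is big. Lemma~\ref{generic} then gives $e_n=O(w_n)$.

Choose $a\ge1$ such that the divisors $f^{-ai}(B)$ are pairwise distinct, as $i$ runs over the positive integers and $B$ over the nonperiodic components of the branch divisor. Let $Y_i$ be $\widetilde Y$ with the structure map $f^{-ai}\circ\tilde\pi$ to $X$. For a finite set $J$ of indices, the fibre product of the $Y_i$ over $X$ is generically a $G^J$-torsor. Its monodromy group surjects onto each factor. By the choice of $a$, this group also contains an inertia group over each $B$, placed in any one factor. Its intersection with that factor is normal, so by \eqref{inertia} the monodromy group is $G^J$. Hence the fibre product has a unique component $Y_J$ dominating $X$, and $G^J$ acts on it. We put $Y_\emptyset=X$.

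Use \eqref{window} on $X$ with this $a$, and omit pullbacks from the notation. Let $D_i$ be the divisor $D/d_i$ on $Y_i$, and put $\delta_i=D_i-\sigma^*D_i$. Set
$$c_2=2m^{m+1}c_1/\varepsilon,\qquad t=c/\sqrt k,$$
where $c>0$ is rational and $m2^m(c_2c)^2\le1/4$. We claim that for each $J\subset I$ there is a nef $\Q$-divisor $A_J$, on a projective birational model $Z_J\to Y_J$, such that
\begin{equation}
\label{induction}
A_J\le A+t\sum_{j\in J}\delta_j\qquad\text{and}\qquad A_J^m\ge\Big(1-\frac1{2k}\Big)^{\#J}A^m.
\end{equation}
Here both intersection numbers are computed on $Z_J$.

Take $A_\emptyset=A$. Suppose that $A_J$ is given, and let $i\in I\setminus J$. As $A$ is $G^J$-invariant, we have $A^{m-1}\delta_j=0$, and so $A^{m-1}A_J\le A^m$. By \eqref{Siu}, $A_J\le mA$. Also $A_J^m\ge A^m/2$, so a second use of \eqref{Siu} gives
$$A\le m\,\frac{A_J^{m-1}A}{A_J^m}\,A_J\le2m^mA_J.$$

Let $Z'$ be the component of $Z_J\times_XY_i$ dominating $X$. The group $G$ acts on $Z'$ through the second factor and fixes $A_J$. So the nef divisors $P=tD_i$ and $Q=t\sigma^*D_i$ satisfy $A_J^{m-1}P=A_J^{m-1}Q$. By \eqref{domination}, both are at most $c_1tL_i\le c_2tA_J$. Lemma~\ref{Taylor} gives
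$$\vol(A_J+t\delta_i)\ge\Big(1-\frac1{4k}\Big)A_J^m\quad\text{on }Z'.$$
Fujita's theorem now provides $A_{J\cup\{i\}}$, which proves the claim.

By \eqref{induction}, the divisor $A+t\sum_{i\in I}\delta_i$ is big on $Y_I$, so a multiple of it has a nonzero section. The zero locus of this section lies over a proper closed subset of $X$. For each $i\in I$, choose a point $y_i$ of $\widetilde Y$ above $\gamma_{n+ai}$ at which the maximum $e_{n+ai}$ is attained. By Lemma~\ref{generic}, for large $n$ the tuple $(y_i)$ is a point of $Y_I(\overline\F)$ above $\gamma_n$ that is not in this zero locus. Its height is therefore nonnegative, which means that
$$\sum_{i\in I}\frac{e_{n+ai}}{d_i}\le\frac1t\,h_A(\gamma_n).$$
Lemma~\ref{average} gives \eqref{sheets}.

\smallskip
\textbf{Step (v).} Let $n$ be large and choose $y\in\widetilde Y(\overline\F)$ above $\gamma_n$. It is given by a morphism $y:C'\to\widetilde Y$, where $C'$ is the normalization of a component of $C\times_X\widetilde Y$ dominating $C$. Let $H_n\subset G$ be the stabilizer of this component. We must show that $H_n=G$ for $n$ outside a set of density $0$. By \eqref{inertia}, it is enough to prove that $G_R\subset H_n$ outside such a set, for each of the finitely many ramified prime divisors $R$ with $B=\pi(R)$ not periodic.

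We also write $R$ for the strict transform in $\widetilde Y$. Then
$$\tilde\pi^*B=\#G_R\cdot\sum_{R'\in G\cdot R}R'+E,$$
where $E$ is effective and lies over $T$. We have $0\le h_E(y)\ll N_n(T)$, which is negligible by Lemma~\ref{codim}. Together with \eqref{sheets}, this gives
$$h_R(y)\ge\frac{h_B(\gamma_n)}{\#G}-\nu_n$$
for a negligible sequence $\nu_n$.

Call a point $z\in\gamma_n^{-1}(B)$ \emph{good} if $\ord_z(\gamma_n,B)=1$ and $\gamma_n(z)\notin T$. Since $\tilde\pi^*B-R$ is effective, the points of $C'$ that do not lie above good points contribute at most $2\tau_n(B)+N_n(T)$ to $h_R(y)$. This is negligible by \eqref{tangency}. So \eqref{positive} shows that, for $n$ outside a set of density $0$, some $z'\in C'$ above a good point has $y(z')\in R$.

Near $y(z')$ the cover is $(y_1,\dots,y_m)\mapsto(y_1^e,y_2,\dots,y_m)$, with group $G_R$, and the germ of $\gamma_n$ is transversal to the branch divisor. Its pullback is therefore an irreducible germ, stable under $G_R$. Hence $G_R\subset H_n$, as required.
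\end{proof}

\section{Proofs of the main theorems}
\label{section proofs}

We start with the general criterion.

\begin{proof}[Proof of Theorem~\ref{criterion}]
We first choose a curve over $\C$. Embed $X$ in a projective space. Let $\Omega_e$ be the set of $x\in X(\C)$ whose forward orbit lies in a hypersurface of degree $e$ not containing $X$. This set is closed, since it is defined by the vanishing of determinants, and $f(\Omega_e)\subset\Omega_e$.

By Amerik and Campana \cite[Th\'eor\`eme~4.1]{AC}, a map that preserves no nonconstant rational function has a complex point with Zariski dense orbit. So (P) gives $\Omega_e\ne X$. The density hypothesis then shows that $\Omega_e$ does not contain the image of $\phi$. Hence a very general point of this image has dense orbit. Let $C$ be a general line through a very general point of $\bP^r_\C$. It avoids the indeterminacy locus of $\phi$, and $\gamma=\phi|_C$ satisfies the hypotheses of Theorem~\ref{curve}.

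Now let $\pi_j:Y_j\to X$ be as in the definition of the Hilbert property, and let $U\subset X$ be a dense open set. We must find a point of $U(K)$ that lifts to no $Y_j(K)$. After shrinking $U$, we may assume that each $\pi_j$ is finite and \'etale over $U$. We may discard those $Y_j$ that are not geometrically irreducible, as they have no $K$-points over $U$.

By Theorem~\ref{curve}, there is an $n$ such that $\gamma_n(C)$ meets $U$ and every $\pi_j$ pulls back to a connected cover of $\gamma_n^{-1}(U)$. Put $\phi_n=f^n\circ\phi$. Each $\pi_j$ then pulls back to a geometrically connected finite \'etale cover of $\phi_n^{-1}(U)\subset\bP^r_K$, of degree at least $2$. By Hilbert's irreducibility theorem \cite[Chapter~3]{Serre}, some $K$-point of $\phi_n^{-1}(U)$ lifts to none of these covers. Its image under $\phi_n$ is the required point.
\end{proof}

In both applications, (P) follows from a theorem of Lo Bianco \cite{LB}. It states that an automorphism of an irreducible holomorphic symplectic manifold preserves no nontrivial rational fibration if it has an eigenvalue of modulus greater than $1$ on $H^2$. For K3 surfaces, see also \cite{Cantat}.

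\begin{proof}[Proof of Theorem~\ref{K3}]
The standard facts on K3 surfaces that we use can be found in \cite{Huy}. Let $f$ have positive entropy, and let $\rho$ be the Picard number of $X_\C$.

If $\rho\ge10$, then $X_{\overline K}$ has a genus one fibration, as does any K3 surface with $\rho\ge5$. By (P), composing it with $f$ gives a second one. By \cite{GM2}, a K3 surface with two such fibrations has the potential Hilbert property. So assume that $\rho\le9$.

There are nef classes $\theta_\pm$ with $f^*\theta_\pm=\lambda^{\pm1}\theta_\pm$, where $\lambda>1$, and with $\theta_+\cdot\theta_->0$ \cite{Cantat}. Periodic curves are orthogonal to both classes. So they span a negative definite lattice of rank at most $7$. Distinct irreducible curves in such a lattice are linearly independent. Thus there are at most $7$ periodic curves, all of them $(-2)$-curves. Contracting them gives a surface $X_0$ with rational double points.

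Suppose that a singular point $x$ has $r_x$ exceptional curves and local fundamental group $\Gamma_x$. The orbifold Euler number of $X_0$ is
$$e_{\rm orb}(X_0)=24-\sum_x\Big(r_x+1-\frac1{\#\Gamma_x}\Big)\ge24-\frac32\sum_xr_x>12.$$
A finite cover of $X$ of degree $d$ branched only along periodic curves gives a finite cover $Y_0\to X_0$ that is \'etale over the smooth locus. The surface $Y_0$ has rational double points and trivial canonical bundle. Its minimal resolution is therefore a K3 surface or an abelian surface, and
$$d\cdot e_{\rm orb}(X_0)=e_{\rm orb}(Y_0)\le24.$$
So $d=1$, which proves (S).

By the theorem of Bogomolov, Mumford, Mori and Mukai \cite[Chapter~13]{Huy}, some ample divisor on $X_{\overline K}$ is a sum of rational curves. One of these curves, say $C_0$, has $\theta_+\cdot C_0>0$. Then $\theta_+\cdot f^n(C_0)=\lambda^n\,\theta_+\cdot C_0$. So the curves $f^n(C_0)$ have unbounded degree, and their union is Zariski dense. After a finite extension of $K$, both $f$ and the normalization $\phi:\bP^1\to C_0$ are defined over $K$, and Theorem~\ref{criterion} applies.

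For the last assertion, recall that the automorphism group acts on $\NS(X_\C)$ with finite kernel. So an infinite automorphism group contains an element that acts with infinite order. If its entropy were $0$, it would fix a nonzero isotropic integral class. The surface would then have a genus one fibration.
\end{proof}

We end with the varieties of lines.

\begin{proof}[Proof of Theorem~\ref{Fano}]
Let $M$ be a smooth cubic fourfold. By Beauville and Donagi \cite{BD}, its variety of lines $X$ is an irreducible holomorphic symplectic fourfold, and in particular it is simply connected. Moreover, the incidence correspondence identifies the primitive part of $H^4(M,\mathbb R)$ with the primitive part of $H^2(X,\mathbb R)$. The latter is the orthogonal complement of the Pl\"ucker class $H$ for the Beauville--Bogomolov form.

Let $[\Sigma]$ be the class of the surface of lines contained in a smooth hyperplane section of $M$. Primitive classes in $H^4(M,\mathbb R)$ restrict to zero on such a section. Hence $\alpha\cdot[\Sigma]=0$ for every primitive $\alpha\in H^2(X,\mathbb R)$.

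Voisin showed that for generic $M$ the class $[\Sigma]$ is represented by a rational surface, namely the surface of lines in a hyperplane section with five nodes \cite[proof of Lemma~3.2]{Voisin}. By spreading out, this holds over a dense open set $\mathcal U$ of cubics. For $M\in\mathcal U(K)$, after a finite extension of $K$, we obtain a $K$-rational map $\phi:\bP^2\dashrightarrow X$ that is birational onto such a surface $\Sigma$.

Assume now that $X_\C$ has Picard number $2$ and infinitely many automorphisms. They act on $\NS(X_\C)$ with finite kernel, so one of them, say $f$, acts with eigenvalues $\lambda>1$ and $\lambda^{-1}$. We may assume that $f$ is defined over $K$. Condition (P) holds by \cite{LB}. No divisor is periodic, so (S) follows from purity of the branch locus and simple connectedness.

Let $\theta$ be a nef eigenvector for $\lambda$, and write $\theta=bH+\alpha$ with $\alpha$ primitive. The class $\theta$ is isotropic, while the form is negative definite on primitive divisor classes. So $b\ne0$, and
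$$\theta^2\cdot\Sigma=b^2H^2\cdot\Sigma>0.$$
Since $\theta^2\cdot f^n(\Sigma)=\lambda^{2n}\theta^2\cdot\Sigma$, the surface $\Sigma$ is not periodic. The closure of $\bigcup_nf^n(\Sigma)$ therefore has a periodic component of dimension at least $3$, and this component must be $X$.

Finally, $\theta$ is big on $\Sigma$, so it has positive degree on the image under $\phi$ of a general line. The degrees of $f^n\circ\phi$ on that line grow at least like $\lambda^n$, and Theorem~\ref{criterion} applies.
\end{proof}

The hypotheses of Theorem~\ref{Fano} are met by many cubics. Take Hassett's divisor $\mathcal C_{18e}$ \cite{Hassett}, with $e$ not a square. For its members of Picard number $2$, the form on $\NS(X_\C)$ is $6(x^2-ey^2)$. This form is anisotropic and represents neither $-2$ nor $-10$, so the automorphism group is infinite (see \cite{DM}). All but finitely many of these divisors meet $\mathcal U$. By Andr\'e's specialization theorem for N\'eron--Severi groups \cite{Andre}, each of those contains a cubic in $\mathcal U$, defined over a number field, for which the Picard number is still $2$.

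\end{document}
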